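\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\bM}{\overline{\mathscr{M}}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\uX}{\underline{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
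\newcommand{\sD}{\mathsf{D}}
\newcommand{\Vir}{\mathsf{Vir}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\SmAff}{\mathsf{SmAff}}
\newcommand{\Pairs}{\mathsf{Pairs}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\MM}{\mathsf{MM}^{\mathrm{eff}}}
\newcommand{\Be}{\mathbf{B}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Logarithmic periods and Nori motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

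\begin{abstract}
Dupont, Panzer and Pym interpret regularized integrals as periods of diagrams of logarithmic varieties and virtual morphisms. They conjecture that the algebra of these periods, and its motivic version, are those of Kontsevich and Zagier. We prove both assertions, without inverting $\pi$. More generally, we show that the integral Betti cohomology of any bounded complex of fs log schemes and virtual morphisms is an effective Nori motive, in a unique functorial way. For ideally smooth log schemes, the de Rham realization of this motive is logarithmic de Rham cohomology. Admitting log schemes and virtual morphisms into Nori's construction does not change the category of motives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A divergent integral, once regularized, can often be traded for a convergent one. For example, if the pole of $\dd z/z$ is regularized by the tangential basepoint $\vec v=\lambda\,\partial_z$ at the origin, then
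\[
\int_{\vec v}^{a}\frac{\dd z}{z}=\log(a/\lambda)=\int_\lambda^a\frac{\dd z}{z}.
\]
This equality has a geometric reason. In the framework of Dupont, Panzer and Pym \cite{DPP1}, the left side is a period of the log line $\AF^1_{\log}$ relative to the ``virtual points'' $\vec v$ and $a$. Both $\AF^1_{\log}$ and $\Gm$ map to the log point $*_{\log}$ by virtual morphisms. These induce homotopy equivalences of Kato--Nakayama spaces, and send $\vec v$ and $\lambda$ to the same virtual point. The equality of integrals thus comes from isomorphisms
\begin{equation}\label{eq:kummer}
H^1(\AF^1_{\log},\{\vec v,a\})\xleftarrow{\ \sim\ }H^1(*_{\log},\{\lambda,a\})\xrightarrow{\ \sim\ }H^1(\Gm,\{\lambda,a\}).
\end{equation}

In general, virtual morphisms cannot be replaced so easily by ordinary ones. Take $U=\mathbb{P}^1\setminus\{0,1,\infty\}$. The punctured tangent line at $0$ has a virtual morphism to the logarithmic compactification of $U$ that is nonzero on first homology, whereas every algebraic map $\Gm\to U$ is constant. Moreover, a domain of integration with corners gives a whole diagram of virtual morphisms. Its periods depend on how these morphisms fit together, and not only on the map that each one induces in cohomology. So there are two questions: does regularization produce new numbers, and does the regularized Stokes formula produce new relations between the old ones?

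The third part of the main theorem of \cite[Theorem 1.1]{DPP1} provides a cohomological theory of periods for \emph{varieties with log corners}. These are the log varieties that are \'etale locally products of log lines and log points. In \cite[\S1.2.6]{DPP1} the authors conjecture that the answer to both questions is no: the algebra of logarithmic periods, and its motivic counterpart, should be those of Kontsevich and Zagier \cite{KZ}. In this paper we extend their theory of periods to all fine and saturated (fs) log schemes, and prove the conjecture in that generality.

\subsection{Approach and results}
Fix a subfield $k\subset\CC$. We encode diagrams by bounded complexes whose terms are formal sums of log schemes over $k$, and whose differentials are integral linear combinations of virtual morphisms. This covers relative cohomology, diagrams indexed by a finite category, and the symmetric semi-simplicial diagrams of \cite{DPP1}; see Example~\ref{ex:diagrams}.

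\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item The integral Betti cohomology of a bounded complex of fs log schemes and virtual morphisms underlies an effective Nori motive. There is exactly one functorial way to choose these motives that extends Nori's motives of pairs of varieties. Nori's diagram category of all such complexes, or only of complexes of varieties with log corners, is equivalent to the category of effective Nori motives.
\item For complexes of varieties with log corners, and more generally of reduced ideally smooth log schemes, the de Rham realization of this motive is logarithmic de Rham cohomology. Its period isomorphism is that of Kato and Nakayama.
\item The algebra of formal logarithmic periods is isomorphic to the algebra of formal effective periods, compatibly with evaluation. If $k$ is algebraic over $\QQ$, the logarithmic periods are exactly the Kontsevich--Zagier periods.
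\end{enumerate}
\end{theorem}

The three parts are proved in Theorems~\ref{thm:motives}, \ref{thm:deRham} and \ref{thm:formal} and Corollary~\ref{cor:numbers}. The motivic algebra of logarithmic periods is not spelled out in \cite{DPP1}. We define it by the usual generators and relations, applied to complexes (Definition~\ref{def:formal}). On the classical side we use the presentation of Huber and M\"uller-Stach \cite[Chapter 13]{HMS}, which allows all pairs of varieties.

\subsubsection{Lifts of Betti cohomology}
A motive, a mixed Hodge structure and a Betti--de Rham comparison are all ways of lifting a Betti cohomology group to an abelian category with a faithful exact forgetful functor. We deduce Theorem~\ref{thm:main} from a statement about all such lifts.

\begin{theorem}[see Theorem~\ref{thm:extension}]
Every functorial lift of Betti cohomology on complexes of smooth affine varieties extends uniquely to complexes of fs log schemes and virtual morphisms. The same holds with varieties with log corners in place of fs log schemes.
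\end{theorem}

Existence gives the motives. Uniqueness identifies their de Rham realization, with no need to compute it.

\subsubsection{Resolutions}
In Section~\ref{sec:lifts} we show that lifts extend uniquely from a subcategory whenever Betti cohomology can be recovered from that subcategory by a homotopy limit or colimit. We then use this three times.

First, every log scheme is resolved by varieties with log corners mapping \emph{to} it (Section~\ref{sec:descent}). Second, every such variety, taken small enough, is resolved by maps \emph{from} it to objects that we call free (Section~\ref{sec:free}). Their log structures are freely generated by sections defined on open subsets, and need not come from log schemes. Third, the functor of points of a free object is a filtered colimit of ordinary varieties, namely families of hyperbolas
\[
xy=g^{2N},\qquad N\to\infty,
\]
and each of these has the homotopy type of its Kato--Nakayama space. The last two steps generalize the two arrows in \eqref{eq:kummer}.

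\subsection{Relation to other work}
Virtual log structures and their morphisms were introduced by Howell \cite{Howell}. Dupont, Panzer and Pym \cite{DPP2} proved that the Betti--de Rham comparison of Kato and Nakayama \cite{KN} is natural for virtual morphisms. They also showed that periods of the virtual morphisms attached to strata of a normal crossing divisor are classical periods, and asked for a motivic structure behind these results.

The closest earlier result is due to Shuklin \cite{Shuklin}. He attaches to each virtual log scheme a Voevodsky motive with rational coefficients, functorially, and computes its Betti realization. His motive is built from symmetric powers of the log structure, following Steenbrink \cite{Steenbrink}. Our resolution by free objects can be seen as a nonlinear form of that idea. What we add is integral coefficients, uniqueness, the de Rham realization, and the equivalence of categories; the last two are what the conjecture requires.

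Tur-Dorvault \cite{TD} constructs motivic fundamental groupoids at tangential basepoints, using the logarithmic motives of Binda, Park and \O stv\ae r \cite{BPO}. He identifies their periods with regularized iterated integrals, and notes that he does not know how to compute the de Rham realization of the corresponding object in Shuklin's setting.

Our descent argument is modelled on Voevodsky's completely decomposable topologies \cite{Voevodsky}, and the proof of Proposition~\ref{prop:pairs} is a variant of Nori's cellular argument \cite[\S9.2]{HMS}. We work with Nori motives throughout, and do not construct an integral Voevodsky motive. The analytic parts of \cite[Theorem 1.1]{DPP1} are used as they stand.

\subsection*{Conventions and notation}
A \defn{variety} is a reduced separated $k$-scheme of finite type. Log schemes are separated and of finite type over $k$. We replace them by their reductions, which is functorial and does not change their Kato--Nakayama spaces. All subcategories are full. The coefficient ring $\Lambda$ is $\ZZ$ or $\QQ$. We regard derived categories as stable $\infty$-categories, use \cite{Lurie} for cofinality, ind-objects and sifted colimits, and write $E^\vee=\RHom(E,\ZZ)$.

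\section{Virtual log varieties}

\subsection{Definitions}
Virtual morphisms only involve the group completion of a log structure. Following \cite{Howell,Shuklin}, we keep only this group.

\begin{definition}
A \defn{virtual log variety} $X$ is a variety $\uX$ with an \'etale sheaf of abelian groups $\cM_X\supset\cO_X^\times$, such that $\bM_X:=\cM_X/\cO_X^\times$ is constructible with free stalks of finite rank. A \defn{morphism} $X\to Y$ is a morphism $f\colon\uX\to\underline{Y}$ together with a homomorphism $f^{-1}\cM_Y\to\cM_X$ extending the pullback of units. We denote this category by $\Vir$.
\end{definition}

Taking group completions identifies the category of reduced fs log schemes and virtual morphisms with a subcategory of $\Vir$. Varieties, with $\cM=\cO^\times$, form a subcategory $\Var$. A morphism from $X$ to a variety is just a morphism from $\uX$. Let $\SmAff\subset\Var$ consist of the \emph{connected} smooth affine varieties.

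The pullback of $\cM_X$ along a morphism of varieties $f\colon T\to\uX$ is the pushout of $f^{-1}\cM_X$ along $f^{-1}\cO_X^\times\to\cO_T^\times$. Its quotient by $\cO_T^\times$ is $f^{-1}\bM_X$. Morphisms obtained in this way are called \defn{strict}. They admit base changes in $\Vir$, given by the reduced fibre product with the pulled back structure. For a closed subset $Z\subset\uX$, let $X_Z\to X$ be the strict inclusion. A morphism to $X$ factors through $X_Z$, necessarily uniquely, if and only if its image lies in $Z$.

\begin{example}\label{ex:std}
Let $T\in\SmAff$, and let $D\subset T$ be a strict normal crossing divisor whose irreducible components $D_a$ are principal. Let $j\colon T\setminus D\to T$ be the inclusion, and let $r\ge0$. Then
\[
\uX=T,\qquad \cM_X=j_*\cO^\times_{T\setminus D}\oplus\ZZ^r
\]
defines the variety with log corners $(T\log D)\times(*_{\log})^r$. We call such objects \defn{standard}. They form a subcategory $\Std\supset\SmAff$. For $X\in\Std$, a section of $\cM_X$ is determined by its restriction to any dense open subset.
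\end{example}

\subsection{Kato--Nakayama spaces}
The definition of \cite{KN} makes sense for $X\in\Vir$. A point of $\KN(X)$ is a pair $(x,h)$, where $x\in\uX(\CC)$ and $h\colon\cM_{X,x}\to S^1$ is a homomorphism with $h(u)=u(x)/|u(x)|$ for every unit $u$. We take the coarsest topology for which the projection $\tau\colon\KN(X)\to\uX(\CC)$ and the locally defined functions $h(m)$, for $m$ an \'etale local section of $\cM_X$, are continuous.

This is a functor on $\Vir$. For a strict morphism $Y\to X$, the space $\KN(Y)$ is the base change of $\KN(X)$ to $\underline{Y}(\CC)$. Put
\[
\Be(X):=\RG(\KN(X),\ZZ).
\]
Using Godement resolutions, we regard $\Be$ as a complex of presheaves on $\Vir$. For fs log schemes the space $\KN(X)$ is locally semi-algebraic, so $\Be(X)$ computes its singular cohomology. The following lemma is due to Kato and Nakayama in the fs case.

\begin{lemma}\label{lem:KN}
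The map $\tau$ is a proper map of locally compact Hausdorff spaces, and there are natural isomorphisms $\bigwedge^q\bM_X^{\an}\cong\mathrm{R}^q\tau_*\ZZ$. In particular, $\Be(X)$ is a perfect complex.
\end{lemma}

\begin{proof}
Points of the same fibre are separated by some $h(m)$, so $\KN(X)$ is Hausdorff. Consider an ultrafilter on $\KN(X)$ whose image converges to $x$. For each $m\in\cM_{X,x}$, the function $h(m)$ has a limit $h_\infty(m)\in S^1$ along it. Then $(x,h_\infty)$ is a point of $\KN(X)$, and the ultrafilter converges to it. Hence $\tau$ is proper, and $\KN(X)$ is locally compact.

Pulling back the generator of $H^1(S^1,\ZZ)$ by $h(m)$ gives a map $\bM_X^{\an}\to\mathrm{R}^1\tau_*\ZZ$, since a unit locally has a continuous argument. The fibre over $x$ is a torsor under the compact torus $\Hom(\bM_{X,x},S^1)$. By proper base change, cup products give the stated isomorphisms. These sheaves are constructible and vanish for large $q$, so $\Be(X)$ is perfect.
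\end{proof}

\subsection{Complexes}
For $\sA\subset\Vir$, let $\sK(\sA)$ be the category of bounded complexes
\[
C=(\cdots\to C_i\to C_{i-1}\to\cdots)
\]
of formal finite direct sums of objects of $\sA$. The differentials are matrices of $\ZZ$-linear combinations of morphisms. Write $\ZZ[X]$ for the presheaf of abelian groups freely generated by $\Hom(-,X)$. We identify $\sK(\sA)$ with the stable subcategory generated by the $\ZZ[X]$ in the derived category of presheaves on $\sA$. That derived category is then $\mathrm{Ind}\,\sK(\sA)$.

By totalization, $\Be$ extends to an exact contravariant functor from $\sK(\sA)$ to perfect complexes. We put
\[
H^n(C):=H^n(\Be(C))\otimes\Lambda,\qquad H(C):=H^0(C).
\]
Since $H^n(C)=H(C[-n])$, the functor $H$ records all degrees and all connecting homomorphisms.

\begin{example}\label{ex:diagrams}
The cone of a morphism $Y\to X$ has cohomology $H^n(X,Y)$. For a diagram indexed by a finite category, the cohomology of the homotopy colimit in degree $n$ is that of the bar complex truncated above degree $n+1$, which lies in $\sK(\Vir)$.

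Let $(X,Y_\bullet)$ be an augmented symmetric semi-simplicial object as in \cite[\S6.4]{DPP1}, and put $Y_0=X$. Let $C_i=Y_i$ for $0\le i\le n+1$, with the alternating sum of the face maps as differential. The antisymmetrizers $\frac1{i!}\sum_{\sigma\in\mathfrak S_i}\mathrm{sgn}(\sigma)\sigma$ form an idempotent endomorphism $e$ of $C$ with rational coefficients, and $(n+1)!\,e$ is a morphism in $\sK(\Vir)$. Rationally, the Betti and de Rham groups $H^n(X,Y_\bullet)$ of \cite{DPP1} are the images of $e$ on the corresponding groups of $C$.
\end{example}

\section{Lifts of Betti cohomology}\label{sec:lifts}

\subsection{Lifts}
Fix an essentially small $\Lambda$-linear abelian category $\cA$, with a faithful exact $\Lambda$-linear functor $\Phi$ to finitely generated $\Lambda$-modules. We call $(\cA,\Phi)$ a \defn{coefficient category}.

\begin{definition}
A \defn{lift} on $\sA\subset\Vir$ is a functor $\tH\colon\sK(\sA)^{\mathrm{op}}\to\cA$ together with an isomorphism $\Phi\circ\tH\cong H$. The set of isomorphism classes of lifts is denoted by $\Lift(\sA)$. Two lifts \defn{agree at} $C$ if the identity of $H(C)$ comes from an isomorphism between their values at $C$.
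\end{definition}

Since $\Phi$ is faithful, two lifts that agree at every object are uniquely isomorphic. Since it is also exact, it reflects exactness, so lifts preserve direct sums and long exact sequences.

\begin{lemma}\label{lem:agree}
Let $f^*\colon H(C')\to H(C)$ be induced by a morphism of complexes. If $f^*$ is injective, two lifts that agree at $C$ also agree at $C'$. If $f^*$ is surjective, two lifts that agree at $C'$ also agree at $C$.
\end{lemma}

\begin{proof}
The functor $\Phi$ reflects monomorphisms and epimorphisms. Moreover, a subobject or quotient of an object of $\cA$ is determined by its image under $\Phi$.
\end{proof}

\begin{lemma}\label{lem:constant}
An ind-object or pro-object of $\cA$ is isomorphic to a constant one as soon as its image under $\Phi$ is.
\end{lemma}

\begin{proof}
We only use that $\Phi$ is a faithful exact functor between abelian categories. This hypothesis is self-dual, so it suffices to treat an ind-object $(N_j)$. Suppose that $(\Phi N_j)$ is isomorphic to the constant object $V$.

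The identity of $V$ factors as $V\xrightarrow{s}\Phi N_i\xrightarrow{p}V$ for some $i$, where $p$ is the structure map. The endomorphisms $\mathrm{id}$ and $sp$ of $\Phi N_i$ are equalized by some transition map $\Phi N_i\to\Phi N_j$, whose kernel is therefore $\ker p$. Let $N$ be the image of $N_i\to N_j$. Then the map from $N$ to our ind-object becomes an isomorphism under $\Phi$.

Now $\mathrm{Ind}(\Phi)$ is exact. It kills no nonzero object, because an ind-object is zero exactly when each of its terms is killed by a transition map. So the map was already an isomorphism.
\end{proof}

\subsection{Dense subcategories}

\begin{definition}
Let $\sA\subset\sA'\subset\Vir$. We say that $\sA$ is \defn{left dense}, respectively \defn{right dense}, in $\sA'$ if for every $X\in\sA'$ the natural map
\[
\hocolim_{S\to X,\ S\in\sA}\Be(S)^\vee\longrightarrow\Be(X)^\vee,
\qquad\text{respectively}\qquad
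\hocolim_{X\to S,\ S\in\sA}\Be(S)\longrightarrow\Be(X),
\]
is a quasi-isomorphism.
\end{definition}

Both conditions hold automatically when $X\in\sA$. Note that $\Be^\vee$ extends to a colimit-preserving functor on complexes of presheaves on $\sA$. The first homotopy colimit is its value on $\ZZ[X]|_{\sA}$.

\begin{proposition}\label{prop:dense}
If $\sA$ is left dense or right dense in $\sA'$, then the restriction map $\Lift(\sA')\to\Lift(\sA)$ is bijective.
\end{proposition}

\begin{proof}
Suppose first that $\sA$ is left dense, and let $C\in\sK(\sA')$. The $\infty$-category of morphisms $A\to C$ with $A\in\sK(\sA)$ is filtered. The colimit of the $A$, as complexes of presheaves on $\sA$, is $C|_{\sA}$. Hence $\hocolim_{A\to C}\Be(A)^\vee$ is the value of the colimit-preserving extension of $\Be^\vee$ on $C|_{\sA}$. It is an exact functor of $C$. Its natural map to $\Be(C)^\vee$ is a quasi-isomorphism when $C$ is an object of $\sA'$, and therefore for all $C$.

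The category $\sD(\ZZ)$ is the ind-completion of the category of perfect complexes. By duality, $\Be(C)\to(\Be(A))_{A\to C}$ is thus an isomorphism of pro-objects in perfect complexes. Applying $H^0(-)\otimes\Lambda$ gives an isomorphism of pro-modules
\begin{equation}\label{eq:pro}
H(C)\xrightarrow{\ \sim\ }(H(A))_{A\to C}.
\end{equation}

Let $\tH$ be a lift on $\sA$. By \eqref{eq:pro} and Lemma~\ref{lem:constant}, the pro-object $(\tH(A))_{A\to C}$ is isomorphic to an object of $\cA$ lifting $H(C)$. It is functorial in $C$. It equals $\tH(C)$ for $C\in\sK(\sA)$, since the index category then has a final object. This proves surjectivity. By \eqref{eq:pro}, the map $H(C)\to H(A)$ is injective for some $A\to C$, so injectivity follows from Lemma~\ref{lem:agree}.

Suppose now that $\sA$ is right dense. Apply the first paragraph to the opposite categories, with $\Be$ in place of $\Be^\vee$. We obtain an isomorphism of ind-modules $(H(A))_{C\to A}\cong H(C)$. The ind-object $(\tH(A))_{C\to A}$ is constant by Lemma~\ref{lem:constant}, and provides the extension. Some $H(A)\to H(C)$ is surjective, so the extension is unique by Lemma~\ref{lem:agree}.
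\end{proof}

\section{Descent to varieties with log corners}\label{sec:descent}

The aim of this section is the following statement.

\begin{theorem}\label{thm:descent}
Every subcategory $\sA\subset\Vir$ containing $\Std$ is left dense in $\Vir$.
\end{theorem}

We first record its consequence for ordinary varieties.

\begin{corollary}\label{cor:var}
The category $\SmAff$ is left dense in $\Var$.
\end{corollary}

\begin{proof}
Let $W$ be a variety. The inclusion of $\SmAff_{/W}$ in $\Std_{/W}$ has the left adjoint $S\mapsto\underline{S}$, so it is cofinal. Now apply the theorem with $\sA=\Std$.
\end{proof}

\subsection{Covers}
An \defn{elementary cover} of $X\in\Vir$ is a family of one of the following two types.
\begin{enumerate}
\item[(E1)] A finite family of strict morphisms $X_i\to X$, such that $\bigsqcup\uX_i\to\uX$ is surjective and either \'etale or proper.
\item[(E2)] A pair $\{X^\sharp\to X,\ X_Z\to X\}$, where $Z\subset\uX$ is closed, and $X^\sharp\to X$ is the identity on underlying varieties and an isomorphism over $\uX\setminus Z$.
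\end{enumerate}
A \defn{simple cover} is a finite composition of elementary covers.

\begin{lemma}\label{lem:pullback}
Given a simple cover of $X$ and a morphism $f\colon X'\to X$, there is a simple cover of $X'$ each of whose members maps, over $X$, to a member of the given cover.
\end{lemma}

\begin{proof}
By induction it suffices to treat elementary covers. For (E1) we take the base change. For (E2), we first cover $X'$ by the normalizations of its irreducible components. So we may assume that $\uX'$ is normal and irreducible. If its image lies in $Z$, then $f$ factors through $X_Z$ and we are done.

Otherwise, let $Z'=f^{-1}(Z)$, and let $j$ be the inclusion of its dense complement. On that complement we have $f^{-1}\cM_{X^\sharp}=f^{-1}\cM_X$, so $f^{-1}\cM_{X^\sharp}$ maps to $j_*j^{-1}\cM_{X'}$. Let $\cM'$ be the subsheaf of groups of $j_*j^{-1}\cM_{X'}$ generated by the images of $\cM_{X'}$ and $f^{-1}\cM_{X^\sharp}$. It contains $\cO_{X'}^\times$.

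The sheaf $\cM'/\cO^\times_{X'}$ is a quotient of $\bM_{X'}\oplus f^{-1}\bM_{X^\sharp}$, so it is constructible \cite[Expos\'e IX, \S2]{SGA4}. It is also torsion-free. Indeed, suppose that a power of a local section $m$ is a unit. Then $m$ is a unit away from $Z'$, since $\bM_{X'}$ is torsion-free, and so it is a unit everywhere by normality.

Thus $X'^\sharp:=(\uX',\cM')$ is an object of $\Vir$. The pair $\{X'^\sharp,X'_{Z'}\}$ is a cover of $X'$ of type (E2), and its members map to $X^\sharp$ and $X_Z$ over $X$.
\end{proof}

It follows that the sieves containing a simple cover form a Grothendieck topology on $\Vir$. Sheafification, denoted by $a$, will refer to this topology.

\begin{lemma}\label{lem:cover}
Every $X\in\Vir$ has a simple cover by standard objects. Hence a presheaf that vanishes on $\Std$ has zero sheafification.
\end{lemma}

\begin{proof}
We use induction on $\dim\uX$; the empty object has the empty cover. On each irreducible component, $\bM_X$ becomes constant on an \'etale cover of a dense open subset. Normalize the component in the function field of such a cover, and resolve singularities. After this proper cover of type (E1), which does not raise the dimension, we may assume that $\uX$ is smooth and connected, and that $\bM_X\cong\ZZ^r$ on the complement $U$ of a strict normal crossing divisor $D$.

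The extension $\cM_X|_U$ of $\ZZ^r$ by $\cO_U^\times$ is classified by $r$ line bundles on $U$, and these extend to $\uX$. After a Zariski cover, we may assume that $\uX$ is affine, that the line bundles are trivial, and that the components of $D$ are principal. If $j\colon U\to\uX$ is the inclusion, then
\[
j_*j^{-1}\cM_X\cong j_*\cO_U^\times\oplus\ZZ^r .
\]
This sheaf defines a standard object $X^\sharp$, and $\{X^\sharp,X_D\}$ is a cover of type (E2). The inductive hypothesis applies to $X_D$.
\end{proof}

\begin{lemma}\label{lem:square}
For a cover of type \textup{(E2)}, the sequence
\[
0\to\ZZ[X^\sharp_Z]\to\ZZ[X^\sharp]\oplus\ZZ[X_Z]\to\ZZ[X]\to0
\]
becomes exact after sheafification.
\end{lemma}

\begin{proof}
The maps $X_Z\to X$ and $X_Z^\sharp\to X^\sharp$ are monomorphisms. So we must show that $\ZZ[X^\sharp]/\ZZ[X^\sharp_Z]\to\ZZ[X]/\ZZ[X_Z]$ is locally bijective. It is locally surjective by Lemma~\ref{lem:pullback}.

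For injectivity, Lemma~\ref{lem:cover} allows us to evaluate on $S\in\Std$. The two groups then have as bases the morphisms from $S$ to $X^\sharp$, respectively $X$, whose image is not contained in $Z$. Suppose that two such morphisms to $X^\sharp$ have the same composite to $X$. They have the same underlying map, and they agree on a dense open subset of $\underline{S}$. By Example~\ref{ex:std} they are equal.
\end{proof}

\subsection{Descent for Betti cohomology}
Say that a complex of presheaves $G$ on $\Vir$ \defn{has descent} if it satisfies \v Cech descent for the covers (E1), and sends the square formed by $X^\sharp_Z$, $X^\sharp$, $X_Z$ and $X$ to a homotopy cartesian square for each cover (E2).

\begin{lemma}\label{lem:sheaf}
If $G$ is bounded below and has descent, then $G(X)\to\RG(X,aG)$ is a quasi-isomorphism for all $X$.
\end{lemma}

\begin{proof}
The complex of presheaves $\RG(-,aG)$ is bounded below. It has descent: for (E1) this holds in any site, and for (E2) it follows from Lemma~\ref{lem:square}. Let $E$ be the cone of $G\to\RG(-,aG)$. Then $E$ is bounded below and has descent, and its cohomology presheaves have zero sheafification.

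Suppose that $n$ is the least degree in which the cohomology presheaf $\mathcal{H}^n$ of $E$ is nonzero. Descent and the vanishing in lower degrees show that $\mathcal{H}^n(X)\to\prod\mathcal{H}^n(X_i)$ is injective for every elementary cover $\{X_i\}$. It is then injective for every simple cover. But every section of $\mathcal H^n$ vanishes on some simple cover. So $\mathcal{H}^n=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
We first check that $\Be$ has descent. For a cover (E1), the map $\bigsqcup\KN(X_i)\to\KN(X)$ is either a surjective local homeomorphism or a proper surjection. The functor $\KN$ preserves its \v Cech nerve, because the morphisms are strict. So cohomological descent applies \cite[\S5.3]{Deligne}.

For a cover (E2), the map $\KN(X^\sharp)\to\KN(X)$ is proper by Lemma~\ref{lem:KN}, and it is a homeomorphism over the complement of $\KN(X_Z)$. By proper base change, it induces an isomorphism on cohomology relative to the subspaces lying over $Z$. This is the required condition.

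The complex $G:=\Be\otimes^{\mathrm{L}}\QQ/\ZZ$ is bounded below. It also has descent, because the totalizations involved are finite in each degree. Now consider the map of complexes of presheaves on $\Vir$
\[
\hocolim_{S\to X,\ S\in\sA}\ZZ[S]\longrightarrow\ZZ[X].
\]
By the Yoneda lemma it is a quasi-isomorphism on each object of $\sA$. By Lemma~\ref{lem:cover} it is therefore a quasi-isomorphism after sheafification. Applying $\RHom(a(-),aG)$ and Lemma~\ref{lem:sheaf}, we obtain
\[
G(X)\xrightarrow{\ \sim\ }\holim_{S\to X,\ S\in\sA}G(S).
\]
As $\Be$ takes perfect values, $G=\RHom(\Be^\vee,\QQ/\ZZ)$. The functor $\RHom(-,\QQ/\ZZ)$ turns homotopy colimits into homotopy limits and detects quasi-isomorphisms. The theorem follows.
\end{proof}

\section{Free log structures}\label{sec:free}

\subsection{Definition and examples}

\begin{definition}
Let $T\in\SmAff$ and $g_1,\dots,g_n\in\cO(T)$. Let $j_i\colon U_i\to T$ be the open subset on which $g_i$ is invertible. The \defn{free virtual log variety} $F=F(T;g_1,\dots,g_n)$ has underlying variety $T$ and
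\[
\cM_F=\cO_T^\times\oplus\bigoplus_{i=1}^n j_{i!}\ZZ .
\]
These objects form a subcategory $\Free\supset\SmAff$.
\end{definition}

A morphism $X\to F$ consists of a morphism $f\colon\uX\to T$ and arbitrary sections $m_i\in\cM_X(f^{-1}U_i)$. A point of $\KN(F)$ consists of a point $t\in T(\CC)$ and an element $\theta_i\in S^1$ for each $i$ with $g_i(t)\neq0$.

\begin{example}
The object $F(\Spec k;1)$ is the log point. The space $\KN(F(\AF^1;z))$ is obtained from $\CC\times S^1$ by collapsing the circle over the origin. Thus the rank of $\bM$ drops under specialization, which never happens for a log scheme.
\end{example}

\subsection{Hyperbolas}

\begin{proposition}\label{prop:hyperbola}
The category $\SmAff$ is left dense in $\Free$.
\end{proposition}

\begin{proof}
Let $F=F(T;g_1,\dots,g_n)$. For $N\ge1$, consider the variety
\[
W_N:=\{x_iy_i=g_i^{2N}\text{ for all }i\}\subset T\times\AF^{2n}.
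\]
The units $m_i=x_i/g_i^N$, defined over $U_i$, give a morphism $W_N\to F$. These morphisms are compatible with the transition maps
\[
W_N\to W_{N+1},\qquad(x_i,y_i)\mapsto(g_ix_i,g_iy_i).
\]

We claim that $\varinjlim_N\Hom(S,W_N)\to\Hom(S,F)$ is bijective for $S\in\SmAff$. Fix a morphism $S\to T$, and treat each index $i$ separately. If $g_i$ vanishes on $S$, then $m_i$ is no datum at all, and $(x_i,y_i)$ is sent to $(0,0)$ by the next transition map. Otherwise $m_i$ is a unit of $\cO(S)[1/g_i]$. It comes from at most one point of $W_N$, namely $(g_i^Nm_i,\,g_i^Nm_i^{-1})$, and this pair is regular on $S$ for large $N$. The claim follows. Together with Corollary~\ref{cor:var}, it gives
\[
\hocolim_{S\to F,\ S\in\SmAff}\Be(S)^\vee\simeq\hocolim_N\ \Be(W_N)^\vee .
\]

It remains to show that each map $p\colon W_N(\CC)\to\KN(F)$ is a homotopy equivalence. Let $W'\subset W_N(\CC)$ be the subspace on which $|x_i|=|y_i|$ for all $i$. The restriction of $p$ to $W'$ is a homeomorphism. Its inverse is given by
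\[
(x_i,y_i)=\bigl(g_i(t)^N\theta_i,\ g_i(t)^N\theta_i^{-1}\bigr),
\]
extended continuously by $(0,0)$ where $g_i(t)=0$.

Finally, $W_N(\CC)$ deformation retracts onto $W'$ by the following homotopy in each pair of coordinates. For $|x|\ge|y|$ and $x\ne0$, put
\[
\rho_s=1-s+s\sqrt{|y|/|x|},\qquad (x_s,y_s)=(\rho_sx,\ y/\rho_s),\qquad 0\le s\le 1,
\]
with $y_s=0$ when $y=0$. Use the symmetric formula for $|y|\ge|x|$, and fix the origin. The homotopy is continuous, because $|x_s|\le|x|$ and $|y_s|\le\sqrt{|xy|}$ in the first region. It preserves $xy$, it is stationary where $|x|=|y|$, and $|x_1|=|y_1|$.
\end{proof}

\subsection{Free resolutions}

\begin{proposition}\label{prop:free}
The category $\Free$ is right dense in $\Free\cup\Std$.
\end{proposition}

\begin{proof}
Let $X$ be standard, given by $T$, $D=\bigcup D_a$ and $r$ as in Example~\ref{ex:std}. We must show that $\hocolim_{X\to F}\Be(F)\to\Be(X)$ is a quasi-isomorphism.

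\emph{Step 1: the index category.} Among the morphisms from $X$ to free objects, consider those whose underlying map is the identity of $T$. The inclusion of this subcategory has a right adjoint. It sends $X\to F(T';g_1,\dots,g_n)$, with underlying map $f$, to $X\to F(T;f^*g_1,\dots,f^*g_n)$. Since $\Be$ is contravariant, we may therefore compute the homotopy colimit over the opposite $\cJ$ of this subcategory.

Concretely, an object of $\cJ$ is a free sheaf $\cM_F$ on $T$ with a homomorphism $\cM_F\to\cM_X$ that is the identity on $\cO_T^\times$. The morphisms are the homomorphisms under $\cO_T^\times$ and over $\cM_X$. Concatenating generators shows that $\cJ$ has finite coproducts. Hence $\cJ$ is sifted, and in particular weakly contractible.

\emph{Step 2: lattices.} Let $\cU$ be the poset of nonempty principal open subsets of $T$. It is closed under intersection, since $T$ is irreducible. For $V\in\cU$, the presheaf $\ZZ[V]$ on $\cU$ has value $\ZZ$ on $U\subset V$, and value zero otherwise. For $Y=X$ or $Y=F\in\cJ$, define a presheaf on $\cU$ by $L_Y(U):=\cM_Y(U)/\cO^\times(U)$. Omitting any empty $U_i$, we have
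\begin{equation}\label{eq:lattices}
L_F=\bigoplus_i\ZZ[U_i],\qquad
L_X=\ZZ[T]^{\oplus r}\oplus\bigoplus_a\ZZ[T]/\ZZ[T\setminus D_a].
\end{equation}
The first formula holds because every $U\in\cU$ is connected. The second is given by orders of vanishing, and uses that the $D_a$ are principal. We claim that, for all $q\ge0$,
\begin{equation}\label{eq:wedge}
\hocolim_{F\in\cJ}\ {\bigwedge}^qL_F\xrightarrow{\ \sim\ }{\bigwedge}^qL_X
\end{equation}
in the derived category of presheaves on $\cU$.

This can be checked on each $U\in\cU$. The homotopy colimit of the \emph{sets} $\cM_F(U)$ is the nerve of the category of pairs $(F,u)$ with $F\in\cJ$ and $u\in\cM_F(U)$. This category is the disjoint union, over $m\in\cM_X(U)$, of the subcategories where $u$ maps to $m$. Each of these has an initial object, namely the free sheaf on one generator over $U$, with that generator sent to $m$. So the homotopy colimit is the discrete set $\cM_X(U)$.

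Sifted homotopy colimits of simplicial abelian groups are computed on the underlying simplicial sets. Hence $\hocolim_{\cJ}\cM_F(U)\simeq\cM_X(U)$ in $\sD(\ZZ)$. Dividing by the constant diagram $\cO^\times(U)$ gives \eqref{eq:wedge} for $q=1$. The nonabelian derived functor of $\bigwedge^q$ preserves sifted homotopy colimits \cite[\S5.5.8]{Lurie}. It agrees with $\bigwedge^q$ on free abelian groups of finite rank, and all the groups $L_Y(U)$ are of this kind. This proves \eqref{eq:wedge} for all $q$.

\emph{Step 3: global sections.} For a presheaf $P$ on $\cU$, let $P^{\an}$ be the pullback to $T(\CC)$ of the associated Zariski sheaf. This is an exact functor. Comparing stalks in \eqref{eq:lattices} gives natural isomorphisms $(\bigwedge^qL_Y)^{\an}\cong\bigwedge^q\bM_Y^{\an}$.

The functor $\RG(T(\CC),-)$ does not commute with arbitrary colimits, so we need a finiteness property. By \eqref{eq:lattices}, each $\bigwedge^qL_Y$ is a finite direct sum of tensor products of presheaves $\ZZ[V]$ and $\ZZ[T]/\ZZ[V]$. These presheaves have free groups of sections, and $\ZZ[V]\otimes\ZZ[V']=\ZZ[V\cap V']$. So $\bigwedge^qL_Y$ is a perfect complex of presheaves, that is, it lies in the stable subcategory generated by the $\ZZ[V]$.

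On that subcategory, $P\mapsto\RG(T(\CC),P^{\an})$ is an exact functor. It therefore has a colimit-preserving extension to the ind-completion, which is the whole derived category of presheaves on $\cU$. Apply this extension to \eqref{eq:wedge}, all of whose terms are perfect. By Lemma~\ref{lem:KN}, we obtain
\[
\hocolim_{F\in\cJ}\ \RG\bigl(T(\CC),\mathrm{R}^q\tau_{F*}\ZZ\bigr)\xrightarrow{\ \sim\ }\RG\bigl(T(\CC),\mathrm{R}^q\tau_{X*}\ZZ\bigr).
\]

The canonical truncations of $\mathrm{R}\tau_{Y*}\ZZ$ give a natural exhaustive filtration of $\Be(Y)$, indexed by $q\ge0$. We have just shown that $\hocolim_{\cJ}\Be(F)\to\Be(X)$ is a quasi-isomorphism on each graded piece. It is then one on each step of the filtration, and hence on the colimit over $q$.
\end{proof}

\subsection{The extension theorem}
Call a subcategory $\sA\subset\Vir$ \defn{admissible} if $\Std\subset\sA$, or if $\SmAff\subset\sA\subset\Var$. For example, the reduced fs log schemes form an admissible subcategory, and so do the varieties with log corners.

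\begin{theorem}\label{thm:extension}
For every coefficient category and every admissible $\sA$, the restriction maps
\[
\Lift(\Vir)\longrightarrow\Lift(\sA)\longrightarrow\Lift(\SmAff)
\]
are bijective.
\end{theorem}

\begin{proof}
Consider the inclusions
\[
\SmAff\ \subset\ \Free\ \subset\ \Free\cup\Std\ \subset\ \Vir .
\]
They are left dense, right dense and left dense, by Propositions~\ref{prop:hyperbola} and \ref{prop:free} and Theorem~\ref{thm:descent} respectively. By Proposition~\ref{prop:dense}, the composite of the two maps in the statement is bijective. If $\Std\subset\sA$, the first map is bijective by Theorem~\ref{thm:descent}. If $\SmAff\subset\sA\subset\Var$, the second is bijective by Corollary~\ref{cor:var}.
\end{proof}

\section{Motives and periods of log schemes}

\subsection{Nori motives}
Let $\Pairs$ be Nori's diagram of effective pairs. Its vertices are the triples $(X,Y,n)$, with $X$ a variety and $Y\subset X$ closed. Its edges are the pullbacks along maps of pairs and the coboundaries of triples. We map it to $\sK(\Var)^{\mathrm{op}}$ by $(X,Y,n)\mapsto\Cone(Y\to X)[-n]$. A lift on $\Pairs$ is a representation of this diagram in $\cA$ that lifts relative singular cohomology.

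The category $\MM$ of effective Nori motives over $k$ with coefficients in $\Lambda$ is the coefficient category carrying the universal lift on $\Pairs$. This means that every other lift is obtained from it by an essentially unique faithful exact functor compatible with $\Phi$ \cite[Chapters 7 and 9]{HMS}.

Let $\Per$ be the coefficient category of triples $(V_{\mathrm B},V_{\dR},c)$. Here $V_{\mathrm B}$ is a finitely generated $\Lambda$-module, $V_{\dR}$ is a $k$-vector space, and $c\colon V_{\dR}\otimes_k\CC\cong V_{\mathrm B}\otimes_\Lambda\CC$ is an isomorphism. We use the following classical facts.
\begin{enumerate}
\item[(N1)] An affine variety $V$ has no cohomology in degrees above $\dim V$. Every closed subset of $V$ of dimension $\le m$ lies in a closed subset $V'$ of dimension $\le m$ with $H^j(V,V')=0$ for $j\le m$. This follows by iterating the basic lemma of Beilinson and Nori \cite[\S2.5]{HMS}.
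\item[(N2)] The universal lift on $\Pairs$ extends to a lift on $\Var$ with values in $\MM$ \cite[\S9.2]{HMS}.
\item[(N3)] Algebraic de Rham cohomology and the period isomorphism define a lift on $\Var$ with values in $\Per$. On complexes of smooth varieties it is given by the usual de Rham complex and Grothendieck's comparison \cite[Chapters 3 and 5]{HMS}. Its restriction to $\Pairs$ defines the realization functor $\MM\to\Per$.
\end{enumerate}

\begin{proposition}\label{prop:pairs}
The restriction map $\Lift(\Var)\to\Lift(\Pairs)$ is bijective.
\end{proposition}

\begin{proof}
Surjectivity follows from (N2) and the universal property. For injectivity, take two lifts that agree on pairs. By Theorem~\ref{thm:extension}, it suffices to show that they agree on $H^n(C)$ for every complex $C$ of affine varieties.

By descending induction on $i$, we choose closed subsets $V''\subset V'\subset V$ in each summand $V$ of $C_i$. Let $V''$ be the closure of the union of the images of the subsets $W'$ already chosen in the summands $W$ of $C_{i+1}$, under the morphisms $W\to V$ that occur in the differential. Then $\dim V''<n-i$. By (N1), choose $V'\supset V''$ of dimension $\le n-i$ with $H^j(V,V')=0$ for $j\le n-i$. Here a set of negative dimension is empty.

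We obtain complexes $C''\to C'\to C$, and the differential of $C'$ factors through maps $\delta\colon C'_i\to C''_{i-1}$. The cone of $C'\to C$ has no cohomology in degree $n$, because $H^{n-i}(V,V')=0$. So $H^n(C)\to H^n(C')$ is injective. Also $H^n(C'')=0$ by (N1).

Let $Q$ be the complex with $Q_i=C_i'\oplus C''_{i-1}$, whose differential is the inclusion $C''_{i-1}\to C'_{i-1}$ on the second summand and zero on the first. Then $(\mathrm{id},\delta)\colon C'\to Q$ is a degreewise split injection of complexes, with quotient isomorphic to $C''[1]$. Hence
\[
\bigoplus_{i}\ \bigoplus_{V\text{ in }C_i}H^{n-i}(V',V'')=H^n(Q)\longrightarrow H^n(C')
\]
is surjective. The two lifts agree on the source, since $Q$ is a direct sum of shifted cones of pairs. By Lemma~\ref{lem:agree}, they agree on $H^n(C')$, and then on $H^n(C)$.
\end{proof}

\begin{theorem}\label{thm:motives}
There is a unique lift
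\[
H_{\mot}\colon\sK(\Vir)^{\mathrm{op}}\longrightarrow\MM
\]
that extends the universal lift on $\Pairs$. For every admissible $\sA$, its restriction to $\sK(\sA)$ is the universal lift on $\sA$. In other words, $\MM$ is Nori's diagram category of $(\sK(\sA)^{\mathrm{op}},H)$.
\end{theorem}

\begin{proof}
For every coefficient category, Theorem~\ref{thm:extension} and Proposition~\ref{prop:pairs} give bijections
\begin{equation}\label{eq:bijections}
\Lift(\sA)\xleftarrow{\ \sim\ }\Lift(\Vir)\xrightarrow{\ \sim\ }\Lift(\Pairs).
\end{equation}
Taking $\cA=\MM$ defines $H_{\mot}$. The bijections are restriction maps, so they commute with functors between coefficient categories. They therefore transport the universal property. A representation of the underlying diagram of $\sK(\sA)^{\mathrm{op}}$ that lifts $H$ is automatically a functor, as $\Phi$ is faithful. So this universal property is that of the diagram category.
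\end{proof}

The uniqueness also holds on the subcategory of reduced fs log schemes, since it is admissible and contains $\Var$. This proves Theorem~\ref{thm:main}(1). Every realization of Nori motives now applies to log schemes. For instance, $H^n(C)$ carries an integral mixed Hodge structure, and virtual morphisms and connecting homomorphisms respect it.

\subsection{The de Rham realization}
An fs log scheme is \defn{ideally smooth} if \'etale locally it has a strict smooth morphism to $\Spec k[P]/(I)$, for a toric monoid $P$ and an ideal $I\subset P$. Let $\mathsf{Ism}\subset\Vir$ consist of the reduced ideally smooth log schemes. It contains the varieties with log corners.

For $X\in\mathsf{Ism}$, let $\Omega_X^\bullet$ be the logarithmic de Rham complex. Kato and Nakayama \cite{KN} construct a resolution $\omega_X^{\bullet,\log}$ of the constant sheaf $\CC$ on $\KN(X)$, by adjoining to the analytic logarithmic forms the logarithms of sections of $\cM_X$. They prove that the two maps
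\begin{equation}\label{eq:comparison}
\RG(\uX,\Omega_X^\bullet)\otimes_k\CC\longrightarrow\RG(\KN(X),\omega_X^{\bullet,\log})\longleftarrow\Be(X)\otimes\CC
\end{equation}
are quasi-isomorphisms.

The complex $\Omega_X^\bullet$ is functorial for virtual morphisms with reduced source \cite{DPP2}. So is $\omega_X^{\bullet,\log}$, because the sheaf of logarithms only depends on $\cO_X^\times\subset\cM_X$. With Godement resolutions, \eqref{eq:comparison} is thus a diagram of complexes of presheaves on $\mathsf{Ism}$. Totalization gives a lift on $\mathsf{Ism}$ with values in $\Per$, which we call the \defn{logarithmic period lift}.

For varieties with log corners, one may instead use the complexified smooth forms with logarithmic singularities of \cite{DPP1} as the middle term. This is the comparison computed by regularized integrals \cite[\S\S8.5--8.6]{DPP1}.

\begin{theorem}\label{thm:deRham}
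On $\sK(\mathsf{Ism})$, the realization of $H_{\mot}$ in $\Per$ is the logarithmic period lift. On complexes of varieties with log corners, it also coincides with the lift defined by the smooth logarithmic forms of \cite{DPP1}.
\end{theorem}

\begin{proof}
The realization of $H_{\mot}$ agrees with the lift (N3) on $\Pairs$, and hence on $\Var$ by Proposition~\ref{prop:pairs}. So all the lifts in the statement restrict on $\SmAff$ to Grothendieck's comparison. The two categories in the statement are admissible, so the lifts coincide by Theorem~\ref{thm:extension}.
\end{proof}

For an arbitrary $C\in\sK(\Vir)$, we define $H_{\dR}(C)$ to be the de Rham realization of $H_{\mot}(C)$. By the theorem, this extends logarithmic de Rham cohomology and its period pairing to all fs log schemes.

\subsection{Formal periods}
From now on $\Lambda=\QQ$.

\begin{definition}\label{def:formal}
For $\sA\subset\Vir$, the space of \defn{formal periods} $\cP(\sA)$ is the $k$-vector space generated by the symbols
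\[
[C,\omega,\gamma],\qquad C\in\sK(\sA),\quad\omega\in H_{\dR}(C),\quad\gamma\in\Hom(H(C),\QQ).
\]
They are $k$-linear in $\omega$ and $\QQ$-linear in $\gamma$, and satisfy
\[
[C,f^*\omega,\gamma]=[C',\omega,f_*\gamma]\qquad\text{for every }f\colon C\to C'.
\]
The period pairing defines the \defn{evaluation} $\cP(\sA)\to\CC$. When $\sA$ is the category of varieties with log corners, we call $\cP(\sA)$ the space of \defn{formal logarithmic periods}.
\end{definition}

The last relation contains change of variables along virtual morphisms. It also contains the Stokes relation, because connecting homomorphisms are induced by morphisms of complexes. The same definition, applied to the diagram $\Pairs$, gives the algebra $\cP^{\mathrm{eff}}(k)$ of formal effective periods \cite[Chapter 13]{HMS}. For $\sA\subset\mathsf{Ism}$, Theorem~\ref{thm:deRham} shows that $\cP(\sA)$ is defined by logarithmic de Rham cohomology alone, with no reference to motives. For varieties with log corners, and for $\mathsf{Ism}$, products of complexes and the K\"unneth maps make it an algebra.

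\begin{theorem}\label{thm:formal}
For every admissible $\sA$, the natural maps
\[
\cP(\sA)\longrightarrow\cP(\Vir)\longleftarrow\cP^{\mathrm{eff}}(k)
\]
are isomorphisms, and commute with evaluation. If $\sA$ is $\mathsf{Ism}$ or the category of varieties with log corners, then $\cP(\sA)\cong\cP^{\mathrm{eff}}(k)$ is an isomorphism of algebras.
\end{theorem}

\begin{proof}
Compatibility with evaluation holds by construction. For each of the three diagrams, let $\mathscr{C}$ be the $\QQ$-vector space obtained by replacing $H_{\dR}$ with $H$ in Definition~\ref{def:formal}. This is the coalgebra of matrix coefficients of $H$. For any $\QQ$-coalgebra $R$, coalgebra maps $\mathscr{C}\to R$ are the same as $R$-comodule structures on the spaces $H(C)$ that are compatible with all edges of the diagram. These are precisely the lifts with values in finite-dimensional $R$-comodules. By \eqref{eq:bijections} and the Yoneda lemma, the natural maps between the three coalgebras are isomorphisms.

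The period isomorphism identifies $\cP\otimes_k\CC$ with $\mathscr{C}\otimes_\QQ\CC$, compatibly with these maps. So the maps in the statement are isomorphisms after extending scalars to $\CC$, and hence over $k$.

For the last assertion, let $\mathsf{Sm}$ be the category of smooth varieties. Our isomorphism factors through the isomorphisms
\[
\cP(\sA)\longleftarrow\cP(\mathsf{Sm})\longrightarrow\cP(\Var)\longleftarrow\cP^{\mathrm{eff}}(k).
\]
The first two are induced by inclusions that preserve products and K\"unneth maps. The third is multiplicative as well. Indeed, the product of the cones of $Y\to X$ and $Y'\to X'$ maps to the cone of $(Y\times X')\cup(X\times Y')\to X\times X'$, and this map induces an isomorphism in cohomology by Mayer--Vietoris.
\end{proof}

In particular, the period conjecture, which asserts that evaluation is injective for $k=\QQ$, is equivalent to its logarithmic analogue.

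\subsection{Regularized integrals}
Recall that a Kontsevich--Zagier period is a complex number whose real and imaginary parts are absolutely convergent integrals of rational functions over semi-algebraic domains, both defined over $\QQ$.

\begin{corollary}\label{cor:numbers}
Suppose that $k$ is algebraic over $\QQ$. Every period of a bounded complex of fs log schemes and virtual morphisms over $k$ is a Kontsevich--Zagier period. The periods of the symmetric semi-simplicial varieties with log corners of \cite{DPP1} that are defined over $k$ are exactly the Kontsevich--Zagier periods.
\end{corollary}

\begin{proof}
The image of $\cP^{\mathrm{eff}}(k)$ in $\CC$ is the ring of Kontsevich--Zagier periods. Each element of this ring is a period of a pair $(X,D)$, with $X$ smooth and $D$ a normal crossing divisor \cite[Chapters 11 and 12]{HMS}. The first assertion therefore follows from Theorem~\ref{thm:formal}.

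By Example~\ref{ex:diagrams} and Theorem~\ref{thm:deRham}, a period of a symmetric semi-simplicial variety with log corners is a period of a bounded complex. Conversely, $H^n(X,D)$ is the cohomology of the symmetric semi-simplicial variety formed by $X$ and the normalized strata of $D$, with their branches ordered and with trivial log structures.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end by returning to integrals.

\begin{example}
Let $(X,Y_\bullet)$ be a symmetric semi-simplicial variety with log corners over $\overline{\QQ}$. Let $\omega$ be a closed algebraic logarithmic form on $X$, defined over $\overline{\QQ}$, whose pullback to $Y_\bullet$ vanishes. Let $\phi$ be a logarithmic cycle in $(X,Y_\bullet)$, with domain the regularized manifold with log corners $(\Sigma,s)$. By \cite[\S8.6]{DPP1}, the regularized integral
\[
\int_{(\Sigma,s)}\phi^*\omega
\]
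is the period pairing of $[\phi]$ and $[\omega]$. It is therefore a Kontsevich--Zagier period, whatever the dimension of $\Sigma$, and even if the regularization is degenerate. By Theorem~\ref{thm:formal} it has a canonical lift to $\cP^{\mathrm{eff}}(\overline{\QQ})$. Every identity between such integrals that follows from the relations of Definition~\ref{def:formal} holds for these lifts. For the integral with which we began, \eqref{eq:kummer} shows that the lift is the usual formal logarithm of $a/\lambda$.
\end{example}

\end{document}
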